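\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{corolletter}[thmletter]{Corollary}

\newcommand{\p}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\BS}{\operatorname{BS}}

\title{Magnus's conjecture up to finite ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a one-relator group has only finitely many one-relator presentations, up to automorphisms of the free group, if it has no Baumslag--Solitar subgroup, or if it has two generators and is CSA. In the second case there can be infinitely many Nielsen classes of generating pairs, and the main step is to control which of them admit a single defining relation.

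We apply this to hyperbolic $3$-manifold groups, and we exhibit a residually finite one-relator group for which finiteness fails.
\end{abstract}
\maketitle

\section{Introduction}

Two one-relator presentations $\langle \mathbf{x}\mid R\rangle$ and $\langle \mathbf{y}\mid S\rangle$ are \emph{equivalent} if some isomorphism $F(\mathbf{x})\to F(\mathbf{y})$ sends $R$ to $S^{\pm1}$. Magnus conjectured that one-relator presentations of isomorphic groups are always equivalent (see \cite{MKS}). This holds for two-generator groups with torsion \cite{Pride} and for generic relators \cite{KS}. It is false in general \cite{McP,Zie}, and Brunner found a group with infinitely many inequivalent one-relator presentations \cite{Brunner}. Kharlampovich and Miasnikov have recently solved the isomorphism problem for one-relator groups \cite{KMiso}. The structural question behind the conjecture is a different one: to what extent does the group determine the relator?

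In this paper we show that for large classes of groups it does so up to finitely many possibilities. One may think of this as an algebraic counterpart of the generalised Waldhausen conjecture, which concerns finiteness of the set of Heegaard splittings of given genus in an atoroidal $3$-manifold \cite{Li}. All groups below are finitely generated.

\begin{thmletter}[Theorem \ref{thm:hyp}]\label{A}
A one-relator group with no Baumslag--Solitar subgroup has only finitely many one-relator presentations up to equivalence.
\end{thmletter}

The groups in Theorem \ref{A} are hyperbolic, by the recent proof of Gersten's conjecture \cite{OAI,KM}. For torsion-free hyperbolic groups, the two-generator case of the theorem follows from work of Delzant \cite{Delzant}, and the locally quasiconvex case from work of Kapovich--Weidmann \cite{KW}. Our proof is a short combination of \cite{KW} with the quasiconvexity of Magnus subgroups \cite{Linton}.

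Our main theorem goes beyond hyperbolic groups, where these methods no longer suffice. A generating pair $(x,y)$ of $G$ is a \emph{one-relator pair} if the kernel of the map $F(a,b)\to G$, $a\mapsto x$, $b\mapsto y$, is the normal closure of one element, called its \emph{relator}. Every torsion-free one-relator group $G$ is hyperbolic relative to a canonical family $\M(G)$ of subgroups \cite{KM}. A group is \emph{CSA} if its maximal abelian subgroups are malnormal, and in that case the members of $\M(G)$ are abelian.

\begin{thmletter}[Theorem \ref{thm:main}]\label{B}
Let $G$ be a torsion-free two-generator one-relator group. Suppose that $G$ is CSA or, more generally, that no element of a one-relator pair lies in a non-abelian member of $\M(G)$. Then $G$ has only finitely many one-relator presentations up to equivalence.

If moreover none of the relators lies in $\langle a,b^{-1}ab\rangle$, then the one-relator pairs of $G$ form finitely many Nielsen classes.
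\end{thmletter}

Groups with torsion are covered by Theorem \ref{A}, so every two-generator one-relator CSA group has finitely many one-relator presentations. The following example shows where the difficulty lies.

\begin{example}\label{ex:bridge}
The group of a hyperbolic two-bridge knot is CSA and is generated by two meridians $x$ and $y^{-1}xy$. Let $c$ be the longitude commuting with $x$. As $c^ny$ conjugates $x$ in the same way as $y$ does, the pair $(x,c^ny)$ generates for every $n$. Heusener and Weidmann proved that such a group has infinitely many Nielsen classes of generating pairs \cite{HW}. Hence Theorem \ref{B} cannot be proved by counting generating pairs.
\end{example}

\p{Twisting along a torus}
Gardam, Kielak and Logan \cite{GKL} studied two-generator one-relator groups without Baumslag--Solitar subgroups whose relator lies in the commutator subgroup. They proved that, powers of $[a,b]$ aside, the $\mathcal Z_{\max}$-JSJ decomposition is non-trivial exactly when an automorphism moves the relator into $\langle a,b^{-1}ab\rangle$, and exactly when the Friedl--Tillmann polytope \cite{FT} is a segment. Our main technical result says that the same subgroup governs the twists of Example \ref{ex:bridge}. It makes no assumption on the abelianisation.

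\begin{thmletter}[Theorem \ref{thm:twist}]\label{C}
Let $(x,y)$ be a one-relator pair of a torsion-free group $G$, with relator $R$. Suppose that $x\in P\in\M(G)$ with $P\cong\Z^2$, and let $\mathcal C$ be the set of $c\in P$ such that $(x,cy)$ is a one-relator pair. If $\mathcal C$ meets infinitely many cosets of $\langle x\rangle$, then $R$ is conjugate into $\langle a,b^{-1}ab\rangle$, and $(x,cy)$ has relator $R$ for every $c\in\mathcal C$.
\end{thmletter}

\p{Hyperbolic {\boldmath$3$}-manifolds}
For the groups of Example \ref{ex:bridge}, Theorem \ref{B} has the following consequence.

\begin{corolletter}[Corollary \ref{cor:mfd}]\label{D}
The fundamental group of an orientable hyperbolic $3$-manifold of finite volume has only finitely many Nielsen classes of one-relator pairs. In particular, the group of a hyperbolic two-bridge knot has infinitely many Nielsen classes of generating pairs on which it has no one-relator presentation.
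\end{corolletter}

\p{Groups with infinitely many presentations}
Brunner's group is not residually finite. A variation on his construction shows that the hypotheses above cannot be replaced by residual finiteness.

\begin{thmletter}[Theorem \ref{thm:example}]\label{E}
There is a residually finite two-generator one-relator group with infinitely many inequivalent one-relator presentations.
\end{thmletter}

\p{What remains open}
We do not obtain a complete classification. Our results say nothing about non-hyperbolic groups with three or more generators, or about two-generator groups in which a generator lies in a non-abelian peripheral subgroup. We do not know whether a group with infinitely many inequivalent one-relator presentations must contain $\BS(1,n)$ for some $|n|\geq2$.

\p{Outline of the paper}
Section \ref{sec:background} collects the results that we use. In Section \ref{sec:nielsen} we prove Theorem \ref{A} and reduce Theorem \ref{B} to the study of pairs $(x,cy)$. We treat these pairs in Section \ref{sec:zero} when an epimorphism to $\Z$ kills $x$, and in Section \ref{sec:nonzero} when none does. In Section \ref{sec:main} we prove Theorems \ref{C} and \ref{B}, and in Section \ref{sec:cons} we prove Corollary \ref{D} and Theorem \ref{E}.

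\section{One-relator groups and relative hyperbolicity}\label{sec:background}

We write $g^h=h^{-1}gh$. A \emph{marking} of $G$ is an epimorphism $f\colon F\to G$, with $F$ free of finite rank, whose kernel is the normal closure of one element. By a theorem of Magnus this element is unique up to conjugation and inversion \cite[II.5.8]{LS}. So two markings $F\to G$ give equivalent presentations exactly when an automorphism of $F$ carries one kernel to the other. The markings $f$ and $f\circ\alpha$, for $\alpha\in\aut(F)$, are \emph{Nielsen equivalent}. Composing $f$ with an inner automorphism of $G$ does not change its Nielsen class.

If $G$ is free then every relator is trivial or primitive \cite[II.5.10]{LS}, and there are at most two presentations up to equivalence. Otherwise the rank $n$ of $F$ is determined by $G$, because $G$ has Euler characteristic $1-n+1/m$, where $m$ is the largest order of a finite subgroup.

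\p{Magnus subgroups}
A \emph{Magnus subgroup} is generated by a subset of a basis that omits a letter of the cyclically reduced relator. We use the following classical facts about a one-relator group $G$.
\begin{enumerate}
\item A Magnus subgroup is free on the given subset (the Freiheitssatz \cite[II.5.1]{LS}). Thus, if a $2$-cell is attached to a graph along a cyclically reduced loop, then any connected subgraph omitting an edge of that loop is $\pi_1$-injective.
\item If $A$ is a Magnus subgroup and $g\notin A$, then $A\cap A^g$ is cyclic \cite{Bag}.
\item A cyclically reduced relator traces a simple loop in the Cayley graph \cite{Wei}.
\item If $G$ is torsion-free, then it has cohomological dimension at most $2$, and $\Z G$ embeds in a division ring \cite{LL}.
\end{enumerate}

The next lemma is a $p$-group form of the theorem of Gerstenhaber and Rothaus on non-singular equations \cite{GR}.

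\begin{lemma}\label{lem:conj}
Let $D$ be a finitely generated free group and let $H=(D*\langle e\rangle)/\langle\!\langle S\rangle\!\rangle$, where $e$ has non-zero exponent sum in $S$. If two elements of $D$ are conjugate in $H$, then they are conjugate in $D$.
\end{lemma}

\begin{proof}
Let $m$ be the exponent sum and let $p$ be a prime not dividing $m$. Let $Q$ be a finite $p$-group and $D\to Q$ a homomorphism. Substituting $z$ for $e$ defines a map $z\mapsto S(z)$ from $Q$ to itself, and $S(z\zeta)=S(z)\zeta^m$ for central $\zeta$. By induction on $|Q|$, passing to the quotient by the centre, this map is onto. Hence $D\to Q$ extends to $H$. So the two elements are conjugate in every finite $p$-quotient of $D$, and therefore in $D$ \cite[I.4.8]{LS}.
\end{proof}

\p{Peripheral structure}
A conjugation-invariant family of non-trivial subgroups is \emph{malnormal} if its members are malnormal and distinct members meet trivially. It \emph{carries} a subgroup if some member contains that subgroup. The family $\M(G)$ is the least malnormal family carrying all Baumslag--Solitar subgroups of $G$, including those isomorphic to $\Z^2$. Here ``least'' means that any other such family carries its members.

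\begin{theorem}[{\cite[Theorems A, B and C]{KM}}]\label{thm:KM}
Let $G$ be a torsion-free one-relator group. Then $\M(G)$ consists of finitely many conjugacy classes of finitely generated subgroups, $G$ is hyperbolic relative to $\M(G)$, and every Magnus subgroup is relatively quasiconvex. If $G$ is CSA, then $\M(G)$ consists of the maximal non-cyclic abelian subgroups.
\end{theorem}

The members of $\M(G)$ are non-cyclic, so the abelian ones are isomorphic to $\Z^2$. We need a combination theorem of Mart\'inez-Pedroza, which we state for an abelian peripheral subgroup.

\begin{theorem}[{\cite[Theorem 1.2]{MP}}]\label{thm:MP}
Let $P$ be an abelian peripheral subgroup of a relatively hyperbolic group. Let $E_1,E_2$ be relatively quasiconvex subgroups with $E_1\cap P=E_2\cap P=Z$. For all $c\in P$ outside finitely many cosets of $Z$, the subgroups $E_1$ and $cE_2c^{-1}$ generate their amalgamated product over $Z$.
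\end{theorem}

\p{Nielsen reduction}
Let $G$ act by isometries on a proper geodesic $\delta$-hyperbolic space $X$, with $\delta>0$. For $1\neq U\leq G$, consider the points that are moved at most $100\delta$ by a non-trivial element of $U$, together with the points on lines joining limit points of $U$. Let $X(U)$ be the closure of the union of the geodesics between such points.

\begin{theorem}[{\cite[Theorem 2.4]{KW}}]\label{thm:KW}
For each $n$ there is a constant $\kappa=\kappa(n,\delta)$ with the following property. Let $F=F_1*\dots*F_r*F(\mathbf h)$ be free of rank $n$, with each $F_i$ non-trivial. Let $f\colon F\to G$ be injective on each $F_i$ but not injective. Then, after precomposing $f$ with an automorphism that acts on each $F_i$ as a conjugation, one of the following holds.
\begin{enumerate}
\item $d\bigl(X(f(F_i)),X(f(F_j))\bigr)\leq\kappa$ for some $i\neq j$.
\item $d\bigl(X(f(F_i)),f(h)X(f(F_i))\bigr)\leq\kappa$ for some $i$ and some $h\in\mathbf h$.
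\item For some $h\in\mathbf h$, the element $f(h)$ moves a point of $X$ at most $\kappa$.
\end{enumerate}
\end{theorem}

In \cite{KW} the theorem is phrased for tuples of subgroups and elements of $G$. The elementary moves used there are induced by automorphisms of the stated kind.

\section{Hyperbolic groups and generating pairs}\label{sec:nielsen}

We begin with Theorem \ref{A}.

\begin{theorem}[Theorem \ref{A}]\label{thm:hyp}
A one-relator group $G$ with no Baumslag--Solitar subgroup has only finitely many one-relator presentations up to equivalence.
\end{theorem}

\begin{proof}
We may assume that $G$ is not free. If $F_0$ is the smallest free factor containing a relator $R$, then $G$ is the free product of a free group and the freely indecomposable group $F_0/\langle\!\langle R\rangle\!\rangle$ \cite[II.5.13]{LS}. By Grushko's theorem the latter is determined by $G$, and the case where $F_0$ is cyclic is clear. So we may assume that $G$ is freely indecomposable and not cyclic. Then every marking $F\to G$ maps each proper free factor of $F$ isomorphically onto a Magnus subgroup.

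The group $G$ is hyperbolic \cite{OAI,KM}, and its Magnus subgroups are quasiconvex (\cite[Theorem 4.7]{Linton}; see also \cite{Wise} for groups with torsion). Let $X$ be a Cayley graph of $G$. Elements that move some point of $X$ a bounded distance lie in finitely many conjugacy classes. Hence a point moved at most $100\delta$ by an element of infinite order is uniformly close to an axis of that element. It follows that $X(U)$ lies in a bounded neighbourhood of $U$ for each non-trivial Magnus subgroup $U$.

Suppose that the theorem fails. Call a decomposition $F=F_1*\dots*F_r*F(\mathbf h)$ \emph{steady} if there are homomorphisms $\iota_i\colon F_i\to G$ and infinitely many markings $f$, giving pairwise inequivalent presentations, such that $f|_{F_i}$ is conjugate to $\iota_i$ for all $f$ and $i$. The decomposition with $r=0$ is steady. Choose a steady decomposition with $(|\mathbf h|,r)$ lexicographically least. We cannot have $F=F_1$, as the markings would then have the same kernel. So each $U_i=\iota_i(F_i)$ is a Magnus subgroup and Theorem \ref{thm:KW} applies. We may assume that the same alternative, with the same indices, holds for all our markings. Write $f|_{F_i}=g_i\iota_ig_i^{-1}$.

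In case (1), we have $g_i^{-1}g_j\in U_i\Sigma U_j$ for a finite set $\Sigma$ independent of $f$. Precompose $f$ with suitable inner automorphisms of $F_i$ and of $F_j$, extended by the identity on the other factors. Then $f|_{F_i*F_j}$ lies in finitely many conjugacy classes. In case (2), we similarly have $g_i^{-1}f(h)g_i\in U_i\Sigma U_i$. After multiplying $h$ on both sides by elements of $F_i$, the restriction of $f$ to $F_i*\langle h\rangle$ lies in finitely many conjugacy classes. In case (3), the same holds for $f|_{\langle h\rangle}$. In each case we obtain a steady decomposition with smaller $(|\mathbf h|,r)$, which is a contradiction.
\end{proof}

In the presence of peripheral subgroups the same method leaves one parameter undetermined.

\begin{proposition}\label{prop:pairs}
Let $G$ be as in Theorem \ref{B}, and neither free nor abelian. There is a finite set $\Sigma\subset G$ such that every one-relator pair is Nielsen equivalent to a pair $(x,y)$ with $x\in\Sigma$, and with $y\in\Sigma$ or $x^y\in\Sigma$.
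\end{proposition}

\begin{proof}
Let $X$ be the cusped space of $G$ relative to $\M(G)$ \cite{GM}. This is a locally finite hyperbolic graph. The group $G$ acts on it properly, and cocompactly on the set of points whose depth in the horoballs is at most any given bound. Call an element \emph{small} if it moves some point at most $\kappa=\kappa(2,\delta)$.

Apply Theorem \ref{thm:KW} to a one-relator pair $(x,y)$ with $r=0$. We may then assume that $x$ is small. Apply it again with $F_1=\langle a\rangle$, and, if alternative (3) occurs, once more with $F_1=\langle a\rangle$ and $F_2=\langle b\rangle$. We arrive at a pair for which
\[
d\bigl(X(\langle x\rangle),X(\langle x'\rangle)\bigr)\leq\kappa,\qquad x'\in\{y,x^y\},
\]
with both $x$ and $x'$ small.

If $g\neq1$ is small, then every point of $X(\langle g\rangle)$ is moved a uniformly bounded distance by some non-trivial power of $g$. Indeed, this is true of the points used to define $X(\langle g\rangle)$. It remains true along rays from these points to a fixed point $\xi\in\partial X$ of $g$, and a geodesic between two of the points stays uniformly close to the two rays.

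So there is a point $w$ that is moved a uniformly bounded distance by non-trivial powers of both $x$ and $x'$. Suppose that $w$ is sufficiently deep in a horoball, with stabiliser $P$. Then both powers lie in $P$, and malnormality gives $x,y\in P$. Hence $G=P$, which is abelian by hypothesis, a contradiction. Therefore $w$ is uniformly close to the orbit of a base point. After conjugating the pair, non-trivial powers of $x$ and $x'$ lie in a fixed finite set.

Every non-trivial element $g$ lies in a unique subgroup $M(g)$ that is either peripheral, or maximal cyclic and loxodromic. This subgroup contains the centraliser of $g$, and hence all its roots. By hypothesis $M(x)$ and $M(x')$ are isomorphic to $\Z$ or $\Z^2$, and in these groups a non-trivial element has finitely many roots. So $x$ and $x'$ lie in a fixed finite set.
\end{proof}

\section{Twisting a generator of height zero}\label{sec:zero}

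In this section a homomorphism to $\Z$ kills $x$. We show that a large twist then destroys all relations, unless the relator has the form in Theorem \ref{C}. The subgroup $\langle x,x^y\rangle$ is not known to be relatively quasiconvex in $G$, so we apply Theorem \ref{thm:MP} inside the vertex groups of a Magnus splitting.

\begin{proposition}\label{prop:zero}
Let $(x,y)$ be a one-relator pair of a torsion-free group $G$, whose relator $R$ is not conjugate into $\langle a,a^b\rangle$. Suppose that $x\in P\in\M(G)$ with $P\cong\Z^2$, and that $\varphi\colon G\to\Z$ satisfies $\varphi(P)=0$ and $\varphi(y)=1$. Then, for all $c\in P$ outside finitely many cosets of $\langle x\rangle$, the elements $x$ and $cy$ freely generate a free group.
\end{proposition}

\begin{proof}
Put $a_i=a^{b^i}$ and $x_i=x^{y^i}$. Up to conjugation, $R$ is a cyclically reduced word in $a_0,\dots,a_k$ that involves $a_0$ and $a_k$, and $k\geq2$ by assumption. Then $G$ is an HNN-extension, with stable letter $y$, of the one-relator group $H=\langle x_0,\dots,x_k\rangle$ along the Magnus subgroups $A=\langle x_0,\dots,x_{k-1}\rangle$ and $A^y$. Let $T$ be the Bass--Serre tree, and give the vertex $gH$ height $\varphi(g)$. By \cite{Bag}, the height is monotone along any segment whose pointwise stabiliser is not cyclic.

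Let $z$ be the midpoint of the edge with stabiliser $A$. The subgroup $K=\langle x_0,x_1\rangle$ is free of rank $2$ and fixes $z$, and $x$ fixes both $z$ and $yz$. Write $s=cy$, so that $x^s=x_1$ and $x$ fixes $[z,sz]$.

\medskip\noindent\emph{Case 1: $P$ fixes no vertex of $T$.}
Then $P$ acts by translations on a line, and $\langle x\rangle$ has finite index in the kernel of this action. Since $\varphi(P)=0$, the height is bounded on the line. The segment $[z,sz]$ lies in a neighbourhood of the line that is independent of $c$. So its monotone subsegments have length at most some constant $L$, while its total length exceeds $2L$ for $c$ outside finitely many cosets of $\langle x\rangle$.

View $F(a,b)$ as an HNN-extension of $\langle a_0,a_1\rangle$ with stable letter $b$, and let it act on $T$ by $a\mapsto x$, $b\mapsto s$. Map its Bass--Serre tree equivariantly to $T$, sending the base vertex to $z$ and each edge to a translate of $[z,sz]$. The stabilisers of two distinct edges at the base vertex generate a non-cyclic subgroup of $K$. So the images of these edges overlap in length at most $L$, and the map is injective on vertices. The kernel of $F(a,b)\to\langle x,s\rangle$ therefore lies in $\langle a_0,a_1\rangle$, and is trivial.

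\medskip\noindent\emph{Case 2: $P$ fixes a vertex $v$.}
The stabiliser $G_v$ is conjugate to $H$. The non-trivial intersections of $G_v$ with the members of $\M(G)$ form a malnormal family carrying the Baumslag--Solitar subgroups of $G_v$. Hence $P\in\M(G_v)$.

Let $E_1$ and $E_2$ be the stabilisers of the first edges of $[v,z]$ and $[v,yz]$. They are free of rank $k$ and contain $x$, and they are relatively quasiconvex in $G_v$ by Theorem \ref{thm:KM}. If $v=yH$, then $x$ belongs to a basis of each of them, so both meet $P$ in $\langle x\rangle$. For any other $v$ the two edges coincide. In either case Theorem \ref{thm:MP} applies. So for $c$ outside finitely many cosets of $\langle x\rangle$, the groups $E_1$ and $cE_2c^{-1}$ generate their amalgam over a cyclic group containing $x$. In particular $v\in[z,sz]$.

For $m\in\Z$ put $u_m=x^{s^m}$, $z_m=s^{-m}z$ and $v_m=s^{-m}v$. We have the following properties.
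\begin{itemize}
\item $K_m=\langle u_m,u_{m+1}\rangle$ is free of rank $2$, fixes $z_m$ and preserves height.
\item $v_m$ is an interior vertex of $[z_{m-1},z_m]$. Let $\varepsilon_m^-$ and $\varepsilon_m^+$ be the edges at $v_m$ pointing towards $z_{m-1}$ and $z_m$. Their stabilisers $E_m^-$ and $E_m^+$ are non-cyclic, and generate their amalgam over a cyclic group containing $u_m$.
\item $v_m$ and $v_{m+1}$ have different heights.
\end{itemize}
These properties are symmetric under reversing the order of the indices, so we may assume that $d(z_m,v_{m+1})\geq d(z_m,v_m)$. Comparing distances from $z_m$, and then heights, gives
\begin{equation}\label{eq:leaf}
v_{m+1}\notin K_m\cdot[z_m,v_m].
\end{equation}

We prove by induction on $m\geq1$ that \emph{$U_m=\langle u_0,\dots,u_m\rangle$ is free on these generators, and preserves a subtree $T_m$ that contains $z_{m-1}$ but not $v_m$.} For $m=1$ take $T_1=\{z_0\}$.

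Assume the claim for $m$, and put
\[
Y^-=T_m\cup U_m\cdot[z_{m-1},v_m],\qquad Y^+=K_m\cdot[z_m,v_m].
\]
The vertex $v_m$ is a leaf of both trees, with incident edges $\varepsilon_m^-$ and $\varepsilon_m^+$ respectively. So its stabilisers $W^-$ in $U_m$ and $W^+$ in $K_m$ satisfy $W^\pm\leq E_m^\pm$. As $u_m$ is a basis element of $U_m$ and of $K_m$, both $W^-$ and $W^+$ meet the cyclic group $E_m^-\cap E_m^+$ in exactly $\langle u_m\rangle$. By the normal form theorem,
\[
W:=\langle W^-,W^+\rangle=W^-*_{\langle u_m\rangle}W^+\qquad\text{and}\qquad W\cap E_m^\pm=W^\pm .
\]
Moreover, no element of $W$ takes $\varepsilon_m^-$ to $\varepsilon_m^+$, because $E_m^-$ and $E_m^+$ are not conjugate in their amalgam.

Consider the abstract amalgam
\[
\widehat U=U_m*_{\langle u_m\rangle}K_m=U_m*_{W^-}W*_{W^+}K_m .
\]
It acts on a tree $\widehat Y$, obtained by gluing copies of $Y^-$ and $Y^+$ along the translates of the leaf $v_m$, in the pattern given by the second splitting. The edges at the gluing vertex $v_m$ correspond to $W/W^-\sqcup W/W^+$. By the previous paragraph they have distinct images in $T$. So the natural map $\widehat Y\to T$ is locally injective, and hence injective. The kernel of $\widehat U\to G$ then acts trivially on $\widehat Y$, so it lies in $U_m$ and is trivial. Thus $U_{m+1}=\widehat U$ is free on $u_0,\dots,u_{m+1}$. Let $T_{m+1}$ be the image of $\widehat Y$.

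Suppose that $v_{m+1}\in T_{m+1}$. By \eqref{eq:leaf}, the segment $[z_m,v_{m+1}]$ leaves $Y^+$ through a gluing vertex. So $u_{m+1}$, which fixes this segment, fixes two distinct edges at a gluing vertex. A conjugate of $u_{m+1}$ then lies in $W$ and fixes two distinct vertices of the Bass--Serre tree of $W^-*_{\langle u_m\rangle}W^+$. Hence $u_{m+1}$ is conjugate into $\langle u_m\rangle$ in the free group $U_{m+1}$, which is absurd. This completes the induction.

The elements $u_m$, $m\in\Z$, therefore generate a free group freely. Since $\varphi(s)=1$, every relation between $x$ and $s$ is a relation between the $u_m$, and the result follows.
\end{proof}

\section{Twisting a generator of non-zero height}\label{sec:nonzero}

If no epimorphism to $\Z$ kills $x$, then the twisted pairs may all generate, as in Example \ref{ex:bridge}. Here we must use the assumption that they are one-relator pairs. We will see that they then induce automorphisms of one fixed free group.

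\p{Windows}
Let $(x,y)$ be a one-relator pair of a torsion-free group $G$, with cyclically reduced relator $R\neq1$. Let $\varphi\colon G\to\Z$ be an epimorphism with $q=\varphi(x)>0$. Put $p=\varphi(y)$ and $N=\ker\varphi$, and note that $\gcd(p,q)=1$.

In the cover of the presentation complex corresponding to $N$, the $a$-edges form $q$ disjoint lines. Collapse each line to a point, and call the result $Y$. Its $1$-skeleton $\Theta$ has vertex set $\Z/q$, which we identify with $\{0,\dots,q-1\}$. For each $i\in\Z$ it has an edge $b_i$ from $i$ to $i+p$ modulo $q$. The $2$-cells are attached along cyclically reduced loops $S_j$, for $j\in\Z$. We number them so that the least and greatest indices of the edges in $S_j$ are $j$ and $j+\omega$, and we call $\omega$ the \emph{width} of the pair.

The \emph{window} $\Theta_j$ is the subgraph consisting of all the vertices and the edges $b_j,\dots,b_{j+\omega-1}$. Put $\Theta_j^+=\Theta_j\cup\Theta_{j+1}\cup S_j$, regarded as a graph, and $H_j=\pi_1(\Theta_j^+)/\langle\!\langle S_j\rangle\!\rangle$.

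Fix $t\in G$ with $\varphi(t)=1$. If $i=r+uq$ and $i+p=r'+vq$ with $0\leq r,r'<q$, label the edge $b_i$ by
\[
\lambda(b_i)=t^rx^uyx^{-v}t^{-r'}\in N .
\]
Multiplying labels along loops gives an isomorphism $\pi_1(Y,r)\to N$ for each vertex $r$.

Part (2) of the next lemma is the invariance of the thickness of the Friedl--Tillmann polytope (compare \cite{FT,HK}). We include the short proof.

\begin{lemma}\label{lem:windows}\leavevmode
\begin{enumerate}
\item Each $\Theta_j$ is connected, and $\pi_1(\Theta_j)$ and $H_j$ inject into $\pi_1(Y)$.
\item The width $\omega$ depends only on $G$, $\varphi$ and $q$.
\item Let $c\in N$ commute with $x$. For all $j$ and $r$, the element $c_r=t^rct^{-r}$ is the label of a loop at $r$ in $\Theta_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Any $q$ consecutive edges $b_i$ form a cycle through all the vertices, and fewer form a forest. As $\Theta_j^+$ contains the loop $S_j$, we have $\omega\geq q-1$, so $\Theta_j$ is connected. By the Freiheitssatz, $\pi_1(\Theta_j)$ and $\pi_1(\Theta_{j+1})$ inject into $H_j$. So $\pi_1(Y)$ is the infinite amalgam of the groups $H_j$ along the windows.

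(2) Let $\mathcal D$ be a division ring containing $\Z G$. The cellular chain complex of $(Y,\Theta_0)$ with coefficients in $\mathcal D$ has one basis element in degree $2$ for each $S_j$, and one in degree $1$ for each edge outside $\Theta_0$. Match $S_j$ with $b_{j+\omega}$ for $j\geq0$, and with $b_j$ for $j<0$. The boundary map is then triangular. Each diagonal entry is a non-empty signed sum of distinct group elements, by \cite{Wei}, and so is invertible. Hence $H_*(\Theta_0;\mathcal D)\cong H_*(Y;\mathcal D)$, and
\[
q-\omega=\chi(\Theta_0)=\dim H_0(N;\mathcal D)-\dim H_1(N;\mathcal D).
\]

(3) Adding $q$ to every index in a loop at $r$ conjugates its label by $t^rxt^{-r}$, which commutes with $c_r$. So $c_r$ is represented both by a loop with all indices at least $j$, and by a loop with all indices less than $j+\omega$. It therefore lies in both factors of the splitting of $\pi_1(Y,r)$ over $\pi_1(\Theta_j,r)$, and hence in $\pi_1(\Theta_j,r)$.
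\end{proof}

\p{A lemma on free groups}
The next lemma says that a family of maps which looks like a family of Dehn twists can be surjective only for the expected reason.

\begin{lemma}\label{lem:absorb}
Let $\Gamma$ be a finite connected graph. Let $\mathcal E$ be a non-empty set of oriented edges such that collapsing each component of $\Gamma-\mathcal E$ to a point gives a consistently oriented circle. For $e\in\mathcal E$, let $\gamma_e$ be a homotopically non-trivial loop at the initial vertex of $e$. Assume that, for $e,e'\in\mathcal E$, no positive power of $\gamma_e$ is freely homotopic to a negative power of $\gamma_{e'}$. Let $\theta_n\colon\Gamma\to\Gamma$ send each $e\in\mathcal E$ to $\gamma_e^ne$ and fix $\Gamma-\mathcal E$.

If $\theta_n$ is $\pi_1$-surjective for infinitely many $n>0$, then each $\gamma_e$ is freely homotopic to a loop that avoids $e$.
\end{lemma}

\begin{proof}
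We work in the fundamental groupoid and identify paths with their reduced forms. Put $\delta_e=e^{-1}\gamma_ee$.

\emph{We claim that, for some $e\in\mathcal E$, one of $\gamma_e$ and $\delta_e$ lies in $\Gamma-\mathcal E$.} Suppose not. The path $\theta_n(e)=\gamma_e^ne=e\delta_e^n$ has length tending to infinity with $n$. It converges to the ray $\gamma_e^{+\infty}$, and its inverse converges to the ray $\delta_e^{-\infty}$. By assumption, each of these rays meets $\mathcal E$ within some number $L$ of steps. Every component $C$ of $\Gamma-\mathcal E$ has one outgoing edge and one incoming edge in $\mathcal E$. So it has two rays attached: $\gamma_e^{+\infty}$ for the outgoing edge $e$, and $\delta_{e'}^{-\infty}$ for the incoming edge $e'$.

In a reduced path, two successive edges of $\mathcal E$ are separated by a path $u$ in some component $C$. The cancellation between their images under $\theta_n$ is governed by an expression $\rho^{-1}u\rho'$. Here $\rho$ and $\rho'$ are rays attached to $C$, and $u$ is non-trivial if they are attached by the same end of the same edge. If $|u|>2L$, then at most $L$ edges of each ray cancel. For each of the finitely many other $u$, the cancellation is finite unless $u\rho'=\rho$.

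Suppose that $u\rho'=\rho$. If the rays are attached by the same end, then $u$ has a non-trivial power in common with the corresponding loop $\gamma_e$ or $\delta_{e'}$. Since $\pi_1(C)$ is closed under taking roots, that loop lies in $C$, contrary to assumption. Otherwise a positive power of $\gamma_e$ is freely homotopic to a negative power of $\gamma_{e'}$, which is also excluded.

So the cancellation is bounded independently of $n$ and $u$. At the two ends of the path it is at most $L$. Consequently the minimal length of $\theta_n(\sigma)$, over all reduced loops $\sigma$ that meet $\mathcal E$, tends to infinity. All other loops are fixed by $\theta_n$. A given reduced loop that meets $\mathcal E$ is therefore not in the image of $\theta_n$ for large $n$. This proves the claim.

Let $e$ be as in the claim, so that the conclusion holds for $\gamma_e$. Define an automorphism $\sigma_n$ of the groupoid that fixes the other edges, by $e\mapsto\gamma_e^{-n}e$ if $\gamma_e$ avoids $\mathcal E$, and by $e\mapsto e\delta_e^{-n}$ otherwise. Then $\theta_n\sigma_n$ fixes $e$ and agrees with $\theta_n$ on every other edge. So the hypotheses hold for $\mathcal E-\{e\}$, if this set is non-empty, and we finish by induction on $|\mathcal E|$.
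\end{proof}

We now combine the lemmas of this section with Lemma \ref{lem:conj}.

\begin{proposition}\label{prop:nonzero}
Let $(x,y)$ be a one-relator pair of a torsion-free group $G$, with relator $R\notin F(a,b)'$. Let $\varphi\colon G\to\Z$ be an epimorphism with $\varphi(x)\neq0$. Let $1\neq c\in\ker\varphi$ commute with $x$, and suppose that no positive power of $c$ is conjugate to a negative power of $c$. Then $(x,c^ny)$ is a one-relator pair for only finitely many $n$.
\end{proposition}

\begin{proof}
We may assume that $q=\varphi(x)>0$ and, for a contradiction, that $(x,c^ny)$ is a one-relator pair for infinitely many $n>0$. By Lemma \ref{lem:windows}(2), these pairs have the same windows as $(x,y)$. Since $c$ commutes with $x$, their labellings $\lambda_n$ satisfy
\[
\lambda_n(b_i)=c_r^n\lambda(b_i),\qquad\text{where $r$ is the initial vertex of $b_i$.}
\]

Fix $j$. By Lemma \ref{lem:windows}(3), there are loops $\gamma_{r,j}$ at $r$ in $\Theta_j$ with $\lambda(\gamma_{r,j})=c_r$. They are non-trivial, so $\omega\geq q$. Define $\theta_n\colon\Theta_j\to\Theta_j$ by $b_i\mapsto\gamma_{r,j}^nb_i$, so that $\lambda\circ\theta_n=\lambda_n$. Applying Lemma \ref{lem:windows}(3) to $(x,c^ny)$, we see that each $c_r$ is also the $\lambda_n$-label of a loop at $r$ in $\Theta_j$. Hence the $\lambda$-label of any loop in $\Theta_j$ is the $\lambda_n$-label of a loop in $\Theta_j$ at the same vertex. As $\lambda$ is injective on $\pi_1(\Theta_j)$, the map $\theta_n$ is $\pi_1$-surjective.

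Blow up each vertex $r$ of $\Theta$ to an edge $e_r$ from $r^-$ to $r^+$, in such a way that the edges $b_i$ arrive at $r^-$ and leave from $r^+$. We mark the resulting graphs with a hat, and regard $\gamma_{r,j}$ as a loop at $r^-$. Then $\theta_n$ becomes the map $e_r\mapsto\gamma_{r,j}^ne_r$ of $\widehat\Theta_j$. Since $\omega\geq q$, removing the edges $e_r$ from $\widehat\Theta_j$ leaves exactly $q$ components, with vertex sets $\{r^+,(r+p)^-\}$. Collapsing these components gives an oriented circle. All the $c_r$ are conjugates of $c$, so Lemma \ref{lem:absorb} applies. We conclude that $\gamma_{0,j}$ is freely homotopic in $\widehat\Theta_j$ to a loop that avoids $e_0$. This holds for every $j$.

Let $\alpha$ and $\beta$ be the exponent sums of $a$ and $b$ in $R$. They are not both zero and $\alpha q+\beta p=0$, so $\beta\neq0$. The loop $S_j$ winds $\beta/q$ times around the circle above. So, writing
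\[
\pi_1(\widehat\Theta_j^+)=D*\langle e_0\rangle,\qquad D=\pi_1(\widehat\Theta_j^+-e_0),
\]
the letter $e_0$ has non-zero exponent sum in $S_j$. The loops $\gamma_{0,j}$ and $\gamma_{0,j+1}$ are both conjugate into $D$. They have the same label, so they are equal in $H_j$ by Lemma \ref{lem:windows}(1). By Lemma \ref{lem:conj}, they are freely homotopic in the graph $\widehat\Theta_j^+$.

Thus all the loops $\gamma_{0,j}$ have the same cyclically reduced representative in $\Theta$, and it lies in every window. No edge lies in every window, so this loop is trivial. Hence $c=1$, a contradiction.
\end{proof}

\section{The main theorem}\label{sec:main}

We first prove Theorem \ref{C}.

\begin{theorem}[Theorem \ref{C}]\label{thm:twist}
Let $(x,y)$ be a one-relator pair of a torsion-free group $G$, with relator $R$. Suppose that $x\in P\in\M(G)$ with $P\cong\Z^2$, and let $\mathcal C$ be the set of $c\in P$ such that $(x,cy)$ is a one-relator pair. If $\mathcal C$ meets infinitely many cosets of $\langle x\rangle$, then $R$ is conjugate into $\langle a,a^b\rangle$, and $(x,cy)$ has relator $R$ for every $c\in\mathcal C$.
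\end{theorem}

\begin{proof}
As $G$ is not cyclic, $x\neq1$. The set $\mathcal C$ is a union of cosets of $\langle x\rangle$, because $(x,x^icy)$ is Nielsen equivalent to $(x,cy)$.

Suppose that no epimorphism $G\to\Z$ kills $x$. Then the abelianisation of $G$ has rank $1$, so no one-relator pair has its relator in $F(a,b)'$. Let $\varphi\colon G\to\Z$ be an epimorphism and let $c$ generate $P\cap\ker\varphi$. The subgroup $\langle x,c\rangle$ has finite index in $P$. So there is $c'\in\mathcal C$ such that $c^nc'\in\mathcal C$ for infinitely many $n$. Since $P$ is abelian and malnormal, no positive power of $c$ is conjugate to a negative one. This contradicts Proposition \ref{prop:nonzero}, applied to $(x,c'y)$.

So there is an epimorphism $\varphi$ with $\varphi(x)=0$ and $\varphi(y)=1$. Every $c\in\mathcal C$ satisfies $\varphi(cy)=\pm1$. If $\varphi(P)\neq0$, then $\langle x\rangle$ has finite index in $P\cap\ker\varphi$, and $\mathcal C$ meets only finitely many of its cosets. Hence $\varphi(P)=0$. As $G$ is not free, Proposition \ref{prop:zero} shows that $R$ is conjugate into $\langle a,a^b\rangle$.

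Let $c\in\mathcal C$. The pair $(x,cy)$ satisfies the hypotheses of the theorem, so its relator is also conjugate into $\langle a,a^b\rangle$. The markings defined by $(x,y)$ and $(x,cy)$ agree on this subgroup. Each of them therefore kills the relator of the other, and they have the same kernel.
\end{proof}

Theorem \ref{B} now follows from Proposition \ref{prop:pairs}.

\begin{theorem}[Theorem \ref{B}]\label{thm:main}
Let $G$ be a torsion-free two-generator one-relator group. Suppose that $G$ is CSA or, more generally, that no element of a one-relator pair lies in a non-abelian member of $\M(G)$. Then $G$ has only finitely many one-relator presentations up to equivalence.

If moreover none of the relators lies in $\langle a,a^b\rangle$, then the one-relator pairs of $G$ form finitely many Nielsen classes.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:KM}, a CSA group satisfies the more general hypothesis. If $G$ is free or isomorphic to $\Z^2$, then it has a single Nielsen class of generating pairs and the result is clear. Otherwise every one-relator presentation of $G$ has two generators, and Proposition \ref{prop:pairs} applies.

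The pairs with $x,y\in\Sigma$ are finite in number. The one-relator pairs with given values of $x$ and $x^y$ have the form $(x,cy_0)$, where $(x,y_0)$ is one of them and $c$ centralises $x$. So it suffices to consider a single such family. If the centraliser of $x$ is cyclic, then $\langle x\rangle$ has finite index in it, and the family meets finitely many Nielsen classes. Otherwise the centraliser is a member $P\cong\Z^2$ of $\M(G)$. By Theorem \ref{thm:twist}, either the family meets finitely many Nielsen classes, or all its members have the same relator, which can be chosen in $\langle a,a^b\rangle$. Both assertions follow.
\end{proof}

\section{Consequences and examples}\label{sec:cons}

\p{Hyperbolic {\boldmath$3$}-manifolds}
We first prove Corollary \ref{D}.

\begin{corollary}[Corollary \ref{D}]\label{cor:mfd}
The fundamental group $G$ of an orientable hyperbolic $3$-manifold of finite volume has only finitely many Nielsen classes of one-relator pairs. In particular, the group of a hyperbolic two-bridge knot has infinitely many Nielsen classes of generating pairs on which it has no one-relator presentation.
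\end{corollary}

\begin{proof}
We may assume that $G$ has a one-relator pair. The group $G$ is torsion-free and CSA, and it does not split over a cyclic subgroup. If a pair $(x,y)$ had a relator in $\langle a,a^b\rangle$, then $G$ would be an HNN-extension of $\langle x,x^y\rangle$ over $\langle x\rangle$. So the second part of Theorem \ref{thm:main} applies. The last assertion follows from \cite{HW}.
\end{proof}

\p{Groups with infinitely many presentations}
Let $w(a,b)$ be a word and let $G=\langle a,b\mid a^{w}=a^n\rangle$. Introduce the generator $d=waw^{-1}$. The defining relation then becomes $a=d^n$, and eliminating $a$ gives
\begin{equation}\label{eq:move}
\langle a,b\mid a^{w(a,b)}=a^n\rangle\cong\langle d,b\mid d^{\,w(d^n,b)}=d^n\rangle .
\end{equation}
For $w=a^b$ and $n=2$ the group $G$ is the one studied by Brunner \cite{Brunner}. We use a different word.

\begin{theorem}[Theorem \ref{E}]\label{thm:example}
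For $m\geq1$ put $R_m=b^{-1}a^{-m}b^{-2}\,a\,b^2a^mb\,a^{-2}$. The presentations $\langle a,b\mid R_{2^k}\rangle$, for $k\geq0$, are pairwise inequivalent and all define the same residually finite group.
\end{theorem}

\begin{proof}
Applying \eqref{eq:move} with $w=b^2a^mb$ and $n=2$ shows that $R_m$ and $R_{2m}$ define isomorphic groups. In terms of $a_i=a^{b^i}$, the relation $R_1=1$ reads $a_3=a_1a_0^2a_1^{-1}$. So the group is the mapping torus of the injective endomorphism
\[
a_0\mapsto a_1,\qquad a_1\mapsto a_2,\qquad a_2\mapsto a_1a_0^2a_1^{-1}
\]
of a free group of rank $3$. It is therefore residually finite \cite{BoS}.

Suppose that $\psi\in\aut(F(a,b))$ sends $R_m$ to a conjugate of $R_{m'}^{\pm1}$. Each $R_m$ has the same image as $a^{-1}$ in the abelianisation, and $\operatorname{Out}(F(a,b))\cong\operatorname{GL}_2(\Z)$. So, up to an inner automorphism, $\psi(a)=a^{\pm1}$ and $\psi(b)=b^{\pm1}a^j$ for some $j$. The cyclic word $R_m$ contains three letters $b$, in a block $ba^iba^{i'}b$ with $|i-i'|=m$, and its three letters $b^{-1}$ form the inverse block. Applying $\psi$ cancels no letter $b^{\pm1}$ and preserves $|i-i'|$, and so does inversion. Hence $m=m'$.
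\end{proof}

\end{document}
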